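# QUANTUM 2+1 EVOLUTION AS A FUNCTION OF ITS INTEGRALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sergeev's quantum evolution $U$ on the kagome torus of size $M$ conserves the coefficients of an operator-valued determinant $J$. We prove a converse: the action of $U^M$ on observables is an explicit function of these coefficients. It is a product of $3M$ commuting conjugations, all given by one universal power series, a connection coefficient of the quantum curve $J=0$. The result holds for every $M$, all nonzero coupling constants and every $q$ that is not a root of unity. For $M=1$ the same method evaluates Sergeev's function $\sigma$.

*PACS:* 05.50; 02.10.
*Keywords:* $2+1$ integrability; quantum curve; quantum dilogarithm.

## 1 Introduction

### 1.1 Quantum evolution in 2+1 dimensions

An integrable model in discrete time has an evolution operator and a family of integrals. To pass from the integrals to the dynamics, one must know which function of them the evolution operator is.

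In [1] Sergeev constructed an evolution $U$ of $3M^2$ Weyl pairs and showed that a determinant $J$ generates integrals of motion. He posed the problem of expressing $U$ through these integrals. Even for $M=1$ this led to a function $\sigma$ which he evaluated only in a degenerate case.

The integrals were studied further in [2]. Goncharov and Kenyon [3] proved their commutativity in the wider setting of dimer models. Recent work treats commuting transfer matrices on other graphs and at roots of unity [4], and spectral equations for $2+1$ models [5]. To our knowledge, no formula for the evolution in terms of $J$ has been given for general $M$.

### 1.2 Evolution and integrals: Q-operator approach

In $1+1$ dimensions one builds a Baxter $Q$-operator [6] and recovers the evolution from its special values [7]. For open Toda-type chains the $Q$-operator is itself a product of quantum dilogarithms [8, 9].

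For one Weyl pair, a relation expressing an evolution operator through its Hamiltonian was conjectured in [10]. We have not compared it with Proposition 5 below, and the two may overlap.

### 1.3 Evolution and integrals: connection problem

We use the linear problem alone. Following [11], write $J=\sum H_{ab}X^aY^b$, where the $H_{ab}$ commute and $X,Y$ is a Weyl pair. The curve $J=0$ has two points at infinity, $\ell^+$ and $\ell^-$, for each lattice line $\ell$. To neighbouring points $p,p'$ we attach an explicit series $\mathcal F_{pp'}$ in the $H_{ab}$. The main result is

$$U^M\;\doteq\;\prod_\ell \mathcal F_{\ell^-r_2}\,\mathcal F_{r_2r_1}\,\mathcal F_{r_1\ell^+}.$$

Here $\ell$ runs over the $M$ moving lines, $r_1,r_2$ are two fixed points at infinity, and $\doteq$ means equality of the adjoint actions on observables.

The classical counterpart is known: the evolution translates the Jacobian by points at infinity [12, 13]. Our $\tau_{\mathbf n}$ below are quantum versions of the leading coefficients of the Baker–Akhiezer function. Cramer's rule for matrices with commuting columns is taken from [1].

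## 2 Auxiliary linear problem

In this section we put the model in a symmetric form and solve its linear problem at infinity. Throughout, $q\in\mathbb C^\times$ is not a root of unity and $M\ge1$.

### 2.1 Cubic lattice

The sites are the points $\mathbf n\in\mathbb Z^3$ modulo the periods $M(e_i-e_j)$. The level of a site is $|\mathbf n|=n_1+n_2+n_3$. Unless stated otherwise, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

The square spanned by $e_i,e_j$ at $\mathbf n$ carries two generators with $u^{ij}_{\mathbf n}w^{ij}_{\mathbf n}=q\,w^{ij}_{\mathbf n}u^{ij}_{\mathbf n}$, and the equation

$$\phi_{\mathbf n}-\phi_{\mathbf n+e_i}u^{ij}_{\mathbf n}-\phi_{\mathbf n+e_j}w^{ij}_{\mathbf n}+\phi_{\mathbf n+e_i+e_j}\,\kappa_{ij}u^{ij}_{\mathbf n}w^{ij}_{\mathbf n}=0 .\tag{2.1}$$

The $\kappa_{ij}$ are nonzero numbers, and the unknowns lie in a right module. We say that $u^{ij}$ points along $e_i$ and $w^{ij}$ along $e_j$.

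The $3M^2$ squares with $|\mathbf n|=t$ form *slice* $t$, which is dual to a kagome lattice. Generators of different squares of slice $0$ commute. Let $\mathcal D$ be the skew field of fractions of the algebra they generate.

The other slices are defined cube by cube. In the cube at $\mathbf n$, write $u_{ij}=u^{ij}_{\mathbf n}$ and $u'_{ij}=u^{ij}_{\mathbf n+e_k}$, likewise for $w$, and put $x_i=w_{ki}^{-1}u_{ij}$. Then

$$u'_{jk}w_{ki}=w'_{ki}u_{jk}=\kappa_{ij}u_{ij}w_{ij}\,(x_i+x_j^{-1}-1)^{-1}.\tag{2.2}$$

Equations (2.1) and (2.2) are the co-current system and the map $\mathsf R$ of [1], under the substitution

$$u_{12}=-\mathsf w_1^{-1},\quad w_{12}=-\kappa_1\mathsf u_1,\quad u_{23}=-q^{1/2}\mathsf u_2,\quad w_{23}=-\mathsf w_2,$$
$$u_{31}=-q^{1/2}\kappa_3\mathsf w_3,\quad w_{31}=-q^{-1/2}\mathsf u_3^{-1},\quad q^{1/2}(\kappa_{12},\kappa_{23},\kappa_{31})=(\kappa_1^{-1},\kappa_2,\kappa_3^{-1}).$$

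We use two facts from [1].

**(A)** Every slice consists of independent Weyl pairs generating $\mathcal D$. The shift $\mathbf n\mapsto\mathbf n+e_3$ is the automorphism $\operatorname{Ad}U:g\mapsto UgU^{-1}$.

**(B)** The three lower and the three upper equations of a cube impose the same relations on their six common sites. Hence a solution on one slice extends uniquely to the lattice.

### 2.2 Lines and observables

For $m\in\mathbb Z/M$, the *line* $\ell=(i,m)$ consists of the $ij$- and $ki$-squares with $n_i\equiv m$. Its equations can be written as

$$\begin{aligned}\phi_{\mathbf n}-\phi_{\mathbf n+e_j}w^{ij}_{\mathbf n}&=\big(\phi_{\mathbf n+e_i}-\phi_{\mathbf n+e_i+e_j}\,q\kappa_{ij}w^{ij}_{\mathbf n}\big)u^{ij}_{\mathbf n},\\ \phi_{\mathbf n}-\phi_{\mathbf n+e_k}u^{ki}_{\mathbf n}&=\big(\phi_{\mathbf n+e_i}-\phi_{\mathbf n+e_i+e_k}\,\kappa_{ki}u^{ki}_{\mathbf n}\big)w^{ki}_{\mathbf n}.\end{aligned}\tag{2.3}$$

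Within a slice the left sides form a cyclic two-term system, and so do the brackets on the right. Their holonomies are the *line operators*

$$\Lambda_{\ell^-}=\prod_{|\mathbf n|=t,\ n_i\equiv m}w^{ij}_{\mathbf n}(u^{ki}_{\mathbf n})^{-1},\qquad \Lambda_{\ell^+}=(q\kappa_{ij}/\kappa_{ki})^M\Lambda_{\ell^-}.$$

They are independent of $t$ by the first equality in (2.2).

Call $g\in\mathcal D$ *homogeneous* if, for every $\ell$, we have $g\Lambda_{\ell^-}=q^{\deg_\ell g}\Lambda_{\ell^-}g$ with $\deg_\ell g\in\mathbb Z$. A generator has $\deg_\ell=1$ if it lies on $\ell=(i,m)$ and points along $e_i$. Otherwise it has $\deg_\ell=0$.

The *observables* are the elements with all degrees zero. They form a skew field $\mathcal G$. Since $q$ is not a root of unity, the centralizer of a set of monomials is generated by monomials, as expansion in iterated Laurent series shows. This has three consequences.

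- $\mathcal G$ is generated by the ratios of generators of equal degree in slice $0$.
- The centre $\mathcal C$ of $\mathcal G$ is generated by the *Casimirs*, the degree-zero monomials in line operators.
- The homogeneous elements span the ring $\mathcal A$ generated by $\mathcal G$ and the monomials.

For nonzero homogeneous elements, write $g\sim g'$ if $g^{-1}g'$ is a constant times a monomial in line operators. This relation is compatible with products.

We call the $6M$ symbols $\ell^\pm$ *boundary points*, and put $\deg_{\ell^-}=\deg_\ell$ and $\deg_{\ell^+}=-\deg_\ell$. A *corner* is an ordered pair $(p,p')$ of boundary points with opposite signs on non-parallel lines. Any two boundary points are joined by a chain of corners.

For a corner, choose $X=\Lambda_p^{\pm1}$ and $Y=\Lambda_{p'}^{\pm1}$ so that $\deg_{p'}X=\deg_pY=1$. Then

$$YX=\omega XY,\qquad \omega=q^{\pm1}.$$

Let $\mathcal K\supset\mathcal G$ be the centralizer of $X$ and $Y$ in $\mathcal D$. Every nonzero homogeneous $g$ is uniquely $\bar gX^aY^b$ with $\bar g\in\mathcal K$.

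### 2.3 The determinant at a corner

Let $p=(i,m)^-$ and $p'=(j,m')^+$. In this subsection $(i,j,k)$ is any permutation. For the reversed corner, interchange $X$ and $Y$.

Mark one site in each square of slice $0$ as follows. Every site of the slice is marked exactly once.

| square at $\mathbf n$ | marked site | steps to its neighbours |
|---|---|---|
| $ik$ | $\mathbf n$ | $+e_i,\ +e_k$ |
| $ij$ | $\mathbf n+e_j$ | $+e_i,\ -e_j$ |
| $jk$ | $\mathbf n+e_j+e_k$ | $-e_j,\ -e_k$ |

Divide each equation on the right by the coefficient at its marked site. The four coefficients become $1,-g,-g'$ and a constant times $gg'$. We call the monomials $g,g'$ the *steps* of the square.

Let $J$ be the determinant of this system, with sites as rows, squares as columns and the marks on the diagonal. It is well defined because entries of different columns commute.

**Proposition 1.** • We have $J=\sum_{a,b\ge0}H_{ab}X^aY^b$ with $H_{ab}\in\mathcal G$, and

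$$J(X,0)=\prod_{s=0}^{M-1}(1-c_sX),\qquad J(0,Y)=\prod_{s=0}^{M-1}(1-c'_sY).\tag{2.4}$$

Here $c_0=c_0'=1$, and the other $c_s,c_s'$ are nonconstant Casimirs. Moreover, $\mathcal K$ has a discrete valuation, trivial on $\mathbb C$, for which all coefficients of $J-(1-X-Y)$ have positive value. •

We call such a valuation *admissible*.

*Proof.* A term of $J$ is a constant times a product of distinct steps, and these form closed paths on the torus. A closed path has the same degree for all parallel lines, and its three degrees sum to zero. By the table, the term therefore has the degrees of $X^aY^b$ with $a,b\ge0$.

To extract the part with $b=0$, delete all steps $+e_i$. Each row of level $2$ then has the single entry $1$. What remains consists of $M$ cyclic blocks, the left sides of (2.3). Each block has determinant one minus its holonomy. This gives the first formula in (2.4), and deleting the steps $-e_j$ gives the second.

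In particular, $X$ is the product of the steps $-e_j$ and $+e_k$ on its line, and $Y$ is the product of the steps $+e_i$ and $-e_k$ on its line. Among these $4M$ steps, give the steps $\pm e_k$ the value $-1$ and the others the value $+1$. Give every remaining step the value $2M+1$. This defines a monomial valuation on $\mathcal D$ in which $X$ and $Y$ have value $0$.

A term containing a remaining step has positive value. Any other term has $a,b\le1$. If $ab=0$, it is $1$, $-X$ or $-Y$.

If $a=b=1$, the term contains all $2M$ steps of value $+1$. Its value is then positive unless it also contains all steps of value $-1$. That is impossible: the marked site of the square common to the two lines would be the end of both a step $+e_k$ and a step $-e_k$, so its row would be used twice. ∎

The top term of $J(X,0)$ corresponds to the marking with $j$ and $k$ interchanged, and similarly for $J(0,Y)$. So the determinants for different corners differ by right factors that are monomials in line operators. Up to such a factor, $J$ is the generating function of [1], whose spectral parameters rescale $X$ and $Y$. We use two more known results.

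**(C)** [1] The determinant $J$ is the same for all slices.

**(D)** [3, Theorem 1.3] The $H_{ab}$ commute with each other.

To read (D) from [3], take the bipartite graph of the sites and squares of a slice. Its zigzag paths are the cycles in (2.3). Its face variables map to constant multiples of the ratios of consecutive generators crossing a line, which obey the dimer commutation relations. Its quantum Hamiltonians, normalized at a vertex of the Newton polygon, then map to the interior $H_{ab}$ up to Casimir factors. The boundary $H_{ab}$ lie in $\mathcal C$ by (2.4).

Let $\mathcal H\subset\mathcal G$ be the commutative field generated by $\mathcal C$ and the $H_{ab}$. It does not depend on the corner.

### 2.4 Solutions at a boundary point

Let $\hat{\mathcal K}$ be any skew field containing $\mathcal K$. Then $\hat{\mathcal K}((Y))$ is a right $\mathcal A$-module, with $f(Y)\cdot X=f(\omega Y)$.

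The series with coefficients in $\mathcal A\cap\mathcal K$ form a submodule $V_p$. It is the completion of $\mathcal A/(\Lambda_p-1)\mathcal A$ with respect to $\deg_p$, so it does not depend on $p'$.

By (2.4), $J(\omega^n,0)$ vanishes only for $n=0$. Hence the solutions of $Q\cdot J=0$ in $\hat{\mathcal K}((Y))$ are the left multiples of a single series

$$Q_p=1+Q_1Y+Q_2Y^2+\cdots,\qquad Q_n\in\mathcal H .$$

**Proposition 2.** • The solutions of (2.1) in $\hat{\mathcal K}((Y))$ are the left multiples of one solution $\Psi^p$ with values in $V_p$. It has the form

$$\Psi^p_{\mathbf n}=\tau_{\mathbf n}(p)\,Q_p ,\tag{2.5}$$

with homogeneous $\tau_{\mathbf n}(p)\in\mathcal K$. Put $z_{\mathbf{mn}}=\tau_{\mathbf m}^{-1}\tau_{\mathbf n}$. For $\ell=(i,m)$ and $n_i\equiv m$, the following ratios are defined and satisfy

$$\begin{aligned}z_{\mathbf n+e_j,\mathbf n}(\ell^-)&\sim w^{ij}_{\mathbf n}\sim z_{\mathbf n+e_i+e_j,\,\mathbf n+e_i}(\ell^+),\\ z_{\mathbf n+e_k,\mathbf n}(\ell^-)&\sim u^{ki}_{\mathbf n}\sim z_{\mathbf n+e_i+e_k,\,\mathbf n+e_i}(\ell^+).\quad\bullet\end{aligned}\tag{2.6}$$

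*Proof.* Let $p=(i,m)^-$. We solve in slice $0$ order by order in $Y$. At order $Y^n$, treat the planes $n_i=m,m-1,\dots,m-M+1$ in turn.

In each plane, (2.3) is a cyclic system for the sites of levels $0$ and $1$. Its right side is already known. For the first plane this is because the last factors in (2.3) have $\deg_p=1$. The equations of the $jk$-squares then give the sites of level $2$.

The cyclic systems have determinants $1-c_s\omega^n$. These are invertible in $\mathcal C$, except for the first plane at $n=0$. So every solution starts at order $0$, where one value is free, and that value determines all others. Take it to be $1$ and extend the solution by (B).

Give $\phi_{\mathbf n}$ minus the degree of a lattice path from the chosen site to $\mathbf n$. Modulo the degrees of $X$ and $Y$, this is well defined and makes every equation homogeneous. All the eliminations above, including those in (B), respect this grading. So the solution lies in $V_p$, and the coefficients of the four terms of each equation (2.1) are homogeneous of one degree.

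Multiply the equations of a slice on the right by the cofactors of one row and add them. Since different columns commute, the result is $\Psi^p_{\mathbf n}J=0$. By (C) this holds for all $\mathbf n$, which proves (2.5).

The part of (2.3) of order $0$ now gives (2.6) for $\ell^-$. It also shows that $\tau_{\mathbf n}(\ell^-)\neq0$ on the plane $n_i=m$. For $\ell^+$, interchange the two sides of (2.3) and treat the planes in increasing order, starting from $n_i=m+1$. ∎

Changing $p'$ multiplies $\tau_{\mathbf n}(p)$ by a power of $\Lambda_p$. So the class of $z_{\mathbf{mn}}(p)$ under $\sim$ depends only on $p$.

## 3 Evolution operator

In this section we compare the solutions at the two points of a corner. The comparison gives elementary flows, and the evolution is a product of them.

### 3.1 Connection coefficient

Fix a corner and an admissible valuation, and let $\hat{\mathcal K}$ be the completion. With $(Y;\omega)_a=\prod_{s=0}^{a-1}(1-\omega^sY)$, put

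$$S(x,Y)=\frac1{1-Y}\sum_{a,b}H_{ab}\,x^a\,(Y;\omega)_a\,Y^b=\sum_sS_s(x)Y^s .$$

This is a polynomial because $J(0,1)=0$. Define

$$\boxed{\ \mathcal F_{pp'}=\sum_{r\ge0}\ \sum_{0=n_0<n_1<\dots<n_r}\ \prod_{s=1}^r\frac{-S_{n_s-n_{s-1}}(\omega^{n_{s-1}})}{S_0(\omega^{n_s})}\ }\tag{3.1}$$

Modulo elements of positive value, $S=1-x$. So for each $r$ there are finitely many nonzero terms, each of value at least $r$. The series therefore converges to an invertible element of the closure of $\mathcal H$.

For example, $J=1-X-Y+hXY$ gives

$$\mathcal F=\sum_n\frac{(-h)^n\omega^{n(n-1)/2}}{(\omega;\omega)_n}=(h;\omega)_\infty.\tag{3.2}$$

Thus $\mathcal F$ generalizes the quantum dilogarithm.

**Proposition 3.** • There exist a $(\hat{\mathcal K},\hat{\mathcal K}[X,Y])$-bimodule $\mathcal M$, injective bimodule maps $\iota:\mathcal M\to\hat{\mathcal K}[[Y]]$ and $\iota':\mathcal M\to\hat{\mathcal K}[[X]]$, and an element $\xi\in\mathcal M$ such that

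$$\iota(\xi)=Q_p,\qquad \iota'(\xi)=\mathcal F_{pp'}\,Q_{p'}.\quad\bullet$$

*Proof.* Over $\mathbb C$, take the right module generated by a vector $\Omega$ with the relation $\Omega(1-X-Y)=0$. Then $\Omega X^n=\Omega\,(Y;\omega)_n$, so each of the families $\Omega Y^n$ and $\Omega X^n$ spans it.

The series

$$\iota(\Omega)=\sum_n \frac{Y^n}{(\omega;\omega)_n},\qquad \iota'(\Omega)=\sum_n\frac{X^n}{(\omega^{-1};\omega^{-1})_n}$$

are annihilated by $1-X-Y$, so they define module maps. Both series are invertible, so both families are bases.

Let $\mathcal M$ consist of the sums $\sum k_n\Omega Y^n$ with $k_n\to0$ in $\hat{\mathcal K}$. The change of basis is triangular with complex entries, so $\mathcal M$ also consists of the sums $\sum k_n\Omega X^n$ with $k_n\to0$. In the respective bases, $\iota$ and $\iota'$ are multiplications by invertible series. Hence they are injective on $\mathcal M$.

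We have $\Omega Y^mJ=\Omega\,(1-Y)Y^mS(\omega^m,Y)$, and $S_0(1)=J(1,0)=0$. Therefore $\xi=\sum f_n\Omega Y^n$ satisfies $\xi J=0$ if

$$f_0=1,\qquad f_nS_0(\omega^n)=-\sum_{m<n}f_mS_{n-m}(\omega^m).$$

The solution $f_n$ is the part of (3.1) with $n_r=n$. So $f_n\to0$ and $\sum f_n=\mathcal F_{pp'}$.

Both images of $\xi$ are annihilated by $J$. Their constant terms are $f_0$ and $\sum f_n$ respectively, which identifies them. ∎

### 3.2 Elementary flows

Conjugation by an infinite series usually produces infinite series. Conjugation by $\mathcal F_{pp'}$ turns out to be rational.

**Proposition 4.** • All $\tau_{\mathbf n}(p)$ are nonzero. The map $g\mapsto\mathcal F_{pp'}\,g\,\mathcal F_{pp'}^{-1}$ sends $\mathcal K$ onto itself and does not depend on the admissible valuation. Extend it to an automorphism $\Phi_{pp'}$ of $\mathcal D$ fixing $X$ and $Y$. Then $\Phi_{pp'}$ fixes $\mathcal H$ and all line operators, and

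$$\Phi_{pp'}\big(z_{\mathbf{mn}}(p')\big)=z_{\mathbf{mn}}(p).\tag{3.3}$$

The automorphisms attached to any two corners commute. •

*Proof.* Write $\mathcal F=\mathcal F_{pp'}$.

*Step 1: transfer of relations.* Let $g_{\mathbf n}\in\mathcal A$ be finitely many elements. After right multiplication by $X^NY^N$ they are polynomial in $X$ and $Y$. Apply the injective maps $\iota$ and $\iota'$ to $\sum\tau_{\mathbf n}(p)\,\xi\,g_{\mathbf n}X^NY^N$. This gives

$$\sum\Psi^p_{\mathbf n}g_{\mathbf n}=0\iff\sum\tau_{\mathbf n}(p)\,\mathcal F\,Q_{p'}\,g_{\mathbf n}=0 .$$

In particular, $\tau_{\mathbf n}(p)\mathcal FQ_{p'}$ solves (2.1) in $\hat{\mathcal K}((X))$. By Proposition 2,

$$\tau_{\mathbf n}(p)\,\mathcal F=\Gamma\,\tau_{\mathbf n}(p')\tag{3.4}$$

with $\Gamma\ne0$ independent of $\mathbf n$.

So a relation $\sum\Psi_{\mathbf n}g_{\mathbf n}=0$ holds at $p$ if and only if it holds at $p'$. It then holds at every boundary point. By (2.6), each $\Psi_{\mathbf n}$ is nonzero at some boundary point, hence at all of them. Eliminating $\Gamma$ from (3.4) gives

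$$\mathcal F\,z_{\mathbf{mn}}(p')\,\mathcal F^{-1}=z_{\mathbf{mn}}(p).$$

*Step 2: reconstruction.* Let $\mathcal K_p$ be the skew field generated by $\mathcal H$ and the $z_{\mathbf{mn}}(p)$. We claim that $\mathcal K_p=\mathcal K$.

Take a square of slice $0$ with generators $u,w$, and suppose that

$$\Psi^p_{\mathbf n+e_i}u\,g_1+\Psi^p_{\mathbf n+e_j}w\,g_2+\Psi^p_{\mathbf n+e_i+e_j}uw\,g_3=0,\qquad g_1,g_2,g_3\in\mathcal G .$$

By Step 1 this relation holds at all boundary points. At $(i,n_i)^-$ only the second term contributes at order $0$, so $g_2=0$. At $(j,n_j)^-$ we obtain $g_1=0$ in the same way, and then $g_3=0$.

Thus the three series are right linearly independent over $\mathcal G$. Their coefficients have one common degree, so they lie in $\mathcal G$ after a common left multiplication. The rank of a matrix is unchanged by extension of the skew field. Hence the three series are independent over $\mathcal K$.

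Write $u=\bar uX^aY^b$, and similarly for $w$ and $uw$. Since one $\tau_{\mathbf n}$ equals $1$, formula (2.5) shows that all $\Psi^p_{\mathbf n}$ have coefficients in $\mathcal K_p$. So (2.1) is a linear system over $\mathcal K_p$ for the three unknowns $\bar u$, $\bar w$, $\overline{uw}$. Its solution in $\mathcal K$ is unique, and therefore lies in $\mathcal K_p$. The elements $\bar u,\bar w$ of all squares generate $\mathcal K$, which proves the claim.

*Step 3: rationality.* By (D), conjugation by $\mathcal F$ fixes $\mathcal H$. By Steps 1 and 2 it maps $\mathcal K=\mathcal K_{p'}$ onto $\mathcal K_p=\mathcal K$. Its values on a generating set are given by (3.3), which does not involve the valuation. Every line operator is a constant times a Casimir times $X^aY^b$, so it is fixed.

*Step 4: commutativity.* Let $\Theta$ be any automorphism of $\mathcal D$ fixing $\mathcal H$ and the line operators. It preserves $\mathcal K$. If a valuation $v$ is admissible, so is $v\circ\Theta$. Then $\Theta$ extends to an isomorphism of the two completions that sends $\mathcal F$ to $\mathcal F$. By Step 3, $\Theta\,\Phi_{pp'}=\Phi_{pp'}\,\Theta$. ∎

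### 3.3 Evolution in terms of the integrals

Put $r_1=(1,0)^-$ and $r_2=(2,0)^+$. For each line $\ell=(3,m)$, the pairs $(\ell^-,r_2)$, $(r_2,r_1)$ and $(r_1,\ell^+)$ are corners. Write $\operatorname{Ad}\mathcal F_{pp'}$ for $\Phi_{pp'}$.

**Theorem.** • On the skew field $\mathcal G$ of observables,

$$\boxed{\ \operatorname{Ad}U^M=\prod_{\ell=(3,m),\ m\in\mathbb Z/M}\operatorname{Ad}\mathcal F_{\ell^-r_2}\circ\operatorname{Ad}\mathcal F_{r_2r_1}\circ\operatorname{Ad}\mathcal F_{r_1\ell^+}\ }\tag{3.5}$$

On each Weyl generator, the two sides differ by a factor that is a rational function of the Casimirs. •

*Proof.* Let $\Phi_m$ be the factor belonging to $\ell=(3,m)$, and let $\Phi$ be the whole product.

*Step 1: horizontal generators.* Let $\mathbf m$ and $\mathbf n$ lie in the plane $n_3=m$. By (2.6) and (3.3),

$$z_{\mathbf m+e_3,\mathbf n+e_3}(\ell^+)\sim z_{\mathbf{mn}}(\ell^-)\sim\Phi_m\,z_{\mathbf{mn}}(\ell^+).$$

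Apply the flows along a chain of corners from $\ell^+$ to an arbitrary boundary point $r$. They commute with $\Phi_m$, so

$$z_{\mathbf m+e_3,\mathbf n+e_3}(r)\sim\Phi_m\,z_{\mathbf{mn}}(r).$$

Passing through $M$ consecutive planes gives $z_{\mathbf m+Me_3,\mathbf n+Me_3}(r)\sim\Phi\,z_{\mathbf{mn}}(r)$.

Call a generator *horizontal* if it points along $e_1$ or $e_2$. By (2.6), such a generator is equivalent to some $z_{\mathbf{mn}}(r)$ with $m_3=n_3$. Its shift by $Me_3$ is equivalent to the shifted ratio at the same $r$.

The automorphism $\Xi=\Phi^{-1}\circ\operatorname{Ad}U^M$ fixes the line operators, so it preserves degrees. It therefore multiplies every horizontal generator, in every slice, by an element of $\mathcal C$. The same holds for products of horizontal generators and their inverses.

*Step 2: all observables.* In any cube, $x_1$ and $x_2$ are such products. By (2.2), so are

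$$x_1+x_2^{-1}-1=\kappa_{12}(u'_{23}w_{31})^{-1}u_{12}w_{12},\qquad 1+(x_2-1)x_3=\kappa_{23}\,w_{12}'^{\,-1}u_{23}.$$

Since $x_2x_1=qx_1x_2$, the elements $1,x_1,x_2^{-1}$ are linearly independent over $\mathcal C$. Applying $\Xi$ to the first expression therefore shows that it fixes $x_1$ and $x_2$.

Applying $\Xi$ to the second expression gives, for some $c\in\mathcal C$,

$$(x_2-1)\,\Xi(x_3)=(c-1)+c\,(x_2-1)x_3 .$$

Conjugation by $x_2$ multiplies $x_3$ and $\Xi(x_3)$ by $q^{-1}$ and fixes $c-1$. Hence $c=1$ and $\Xi(x_3)=x_3$.

By (2.2), the upper ratios $w_{ki}'^{\,-1}u'_{ij}$ are rational functions of $x_1,x_2,x_3$, so they are fixed as well. The ratios of consecutive generators crossing a line in slice $0$ are the $x_i$ of the cubes above the slice and the upper ratios of the cubes below it. These generate $\mathcal G$, which proves (3.5).

Finally, for any generator $g$, the element $\Xi(g)g^{-1}$ has degree zero and commutes with $\mathcal G$. It therefore lies in $\mathcal C$. ∎

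The exponent $M$ cannot be lowered. For $0<s<M$, the operator $U^s$ moves the Casimir $\Lambda_{(3,0)^-}\Lambda_{(3,1)^-}^{-1}$, whereas every function of $\mathcal H$ commutes with it.

The shifts by $Me_1$, $Me_2$ and $Me_3$ coincide on the torus. So (3.5) and its two cyclic images define the same automorphism of $\mathcal G$. This is a quantum form of Abel's theorem for the functions $X$ and $Y$ on the curve.

### 3.4 The function σ

Let $uw=qwu$ and $\psi(x)=(q^{1/2}x;q)_\infty$. In [1], $\mathsf R^2$ is written as a ratio of two products of the form

$$\sigma=\psi(aw^{-1})\,\psi(bu)\,\psi(-q^{-1/2}c\,uw)\,\psi(a'w)\,\psi(b'u^{-1}).$$

It is asked there how $\sigma$ depends on

$$\chi=aw^{-1}+a'w+bu+b'u^{-1}-q^{-1/2}c\,uw-q^{-1/2}ab'u^{-1}w^{-1}.$$

**Proposition 5.** • As a power series in $a,a',b,b',c$, the product $\sigma$ equals the series (3.1) for $\omega=q$ and

$$J=1-X-Y+q^{1/2}\chi\,XY-q\,bb'X^2Y-q\,aa'XY^2+q^2ab'c\,X^2Y^2 .$$

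For $|q|<1$ it is the coefficientwise limit of the polynomials $D_n$ defined by $D_{-1}=0$, $D_0=1$ and

$$\boxed{\,D_{n+1}=(1-q^{n+1/2}\chi+q^{2n+1}bb')\,D_n+q^n(1-q^n)(aa'-q^nab'c)\,D_{n-1}\,}\quad\bullet$$

*Proof.* Take $M=1$, $p=(2,0)^-$ and $p'=(1,0)^+$, and label the three sites by their levels. The normalized matrix is

$$\begin{pmatrix}1&-\beta_2&\lambda\gamma_2\gamma_1\\-\alpha_1-\alpha_2&1+\mu\beta_1\beta_2&-\gamma_1-\gamma_2\\ \nu\alpha_1\alpha_2&-\beta_1&1\end{pmatrix}.$$

Here $\alpha_1\alpha_2=q\alpha_2\alpha_1$, likewise for $\beta$ and $\gamma$, and $\lambda,\mu,\nu$ are arbitrary nonzero constants. We have $X=\alpha_2\beta_2$ and $Y=\beta_1\gamma_1$. Put

$$t_1=\lambda\beta_2^{-1}\gamma_2,\qquad t_2=-\alpha_2^{-1}\beta_2^{-1}\gamma_2\gamma_1^{-1},\qquad t_3=q\mu\alpha_2^{-1}\gamma_1^{-1},$$
$$t_4=-q\alpha_1\alpha_2^{-1}\beta_1^{-1}\gamma_1^{-1},\qquad t_5=q\nu\alpha_1\beta_1^{-1}.$$

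Expansion of the determinant gives

$$J=1-X-Y+\Big(\sum_s t_s-q^{-1}t_5t_1\Big)XY-t_2t_5X^2Y-t_1t_4XY^2-t_1t_3t_5X^2Y^2 .$$

The $t_s$ obey the same commutation relations as $q^{1/2}$ times the five arguments in $\sigma$. Their ordered monomials are linearly independent as $\lambda,\mu,\nu$ vary. So it suffices to prove that $\mathcal F$ equals

$$(t_1;q)_\infty\cdots(t_5;q)_\infty=(t_1+t_2;q)_\infty\,(t_3+t_4+t_5;q)_\infty .\tag{3.6}$$

The equality in (3.6) follows from $\psi(x)\psi(y)=\psi(x+y)$ for $xy=qyx$.

At order $0$, the third column gives $z_{12}(p')=\gamma_1$. The first and third columns give $z_{12}(p)=(1-t_1-t_2)\gamma_1$. Conjugation by $\gamma_1$ multiplies $t_1,t_2$ by $q$ and fixes $t_3,t_4,t_5$. Hence (3.3) reads

$$\mathcal F=(1-t_1-t_2)\;\mathcal F\big|_{t_1\to qt_1,\ t_2\to qt_2}.$$

This determines $\mathcal F$ from its value at $t_1=t_2=0$, which is $(t_3+t_4+t_5;q)_\infty$ by (3.2). The product (3.6) satisfies the same equation and has the same value there. So the two are equal.

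For the limit, put $D_n=(q;q)_nQ_n$. The equation $Q_pJ=0$ is then the stated recurrence. By the proof of Proposition 3,

$$D_n=\sum_{m\le n}f_m\,\frac{(q;q)_n}{(q;q)_{n-m}}.$$

Each coefficient involves only finitely many $f_m$, so $D_n\to\sum f_m=\mathcal F$. ∎

For $a=c=0$ the recurrence has two terms and the limit is an infinite product. Up to renaming the generators, this is the case evaluated in [1].

## 4 Discussion

The determinant $J$ thus determines the dynamics as well as the conservation laws. Once $J$ is known, formula (3.1) needs no further information about the lattice.

Three limitations should be stated.

- Formula (3.5) is an identity of rational automorphisms, and each series in it is summed in its own completion. We have not realized the product as an operator on a Hilbert space or computed a spectrum. The natural next step is to pair $\mathcal F$ with its modular dual, as is done for Faddeev's dilogarithm.
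- The Casimir factors in the last sentence of the Theorem are not computed. They affect only the variables conjugate to the Casimirs.
- Roots of unity are excluded, because the denominators of (3.1) vanish there.
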